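# Persistence in the Generalized Pair Contact Process with Diffusion: Absence of Saturation and Exact Exponent in the Inactive Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local persistence has been proposed as an order parameter for the one-dimensional generalized pair contact process with diffusion (GPCPD), on numerical evidence that it saturates in the inactive phase. We prove that it does not saturate. For all positive hopping, branching and annihilation rates it tends to zero on the infinite lattice, and its final value on a ring vanishes at least as a power of the size. We then find the true decay law for nonzero memory parameter. Under a subcriticality condition, which we verify in an explicit region containing all $p>1/3$, persistence on a ring of $N$ sites equals $[\min(t,N^2)]^{-\theta+o(1)}$. Here $\theta$ is the Derrida–Hakim–Pasquier exponent, evaluated at the probability that two isolated particles eventually leave no descendant. It varies continuously with the rates.

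*Keywords*: persistence, pair contact process with diffusion, coalescing and annihilating Brownian motions

## 1. Introduction

Most transitions into an absorbing state belong to the directed percolation (DP) class. The pair contact process with diffusion (PCPD), in which neighbouring particles react and isolated particles diffuse, is the best known doubtful case [1]. Some simulations place it in the DP class [2] and others outside it [3]. Noh and Park [4] embedded the PCPD in a family, the GPCPD, with a memory parameter $r$ that equals 1 for the PCPD.

Matte and Gade [5] simulated persistence in this family. They reported that it vanishes asymptotically for $p<p_c$ and saturates at a positive value for $p>p_c$. Treating it as an order parameter, they estimated $z$ and $\nu_\parallel$ from scaling collapses.

We know of no analytical result on persistence in this model. It is generally expected that its dilute regime is governed by annihilating walks [1,4]. For a related model with cooperative branching and coalescence, Sturm and Swart [6] proved a phase transition and $t^{-1/2}$ density decay. Their model is monotone, whereas the GPCPD is not.

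In this work we show that the saturation is a transient for every $p$, and we determine the law that replaces it in the subcritical regime. All results are analytical.

## 2. Persistence

The persistence $P(t)$ is the probability that a given site has not changed up to time $t$. The following earlier results are relevant.

a) In DP models, activity stops in the inactive phase. Persistence then saturates, and near the transition it scales with the DP exponents [7].

b) Suppose that walkers on the line annihilate on meeting with probability $\alpha$, and otherwise coalesce. They are the domain walls of a zero-temperature Potts chain with $q=1+1/\alpha$. Derrida, Hakim and Pasquier [8] found $P(t)\sim t^{-\theta}$, with

$$\theta(\alpha)=-\frac18+\frac{2}{\pi^2}\left[\arccos\frac{\alpha-1}{\sqrt2\,(1+\alpha)}\right]^2 . \tag{1}$$

This decreases from $1$ at $\alpha=0$ to $3/8$ at $\alpha=1$.

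c) FitzGerald, Tribe and Zaboronski [9, Corollary 8] proved the continuum version, and FitzGerald [10] extended it to square-root boundaries. We use the following statement from [9]. Start coalescing–annihilating Brownian motions (CABM), with $0<\alpha\le1$, from every point of $[y,\infty)$, where $y>0$. Then no particle reaches $0$ before time $s$ with probability

$$K_\alpha\,(s/y^2)^{-\theta(\alpha)/2}\,(1+o(1)),\qquad s/y^2\to\infty, \tag{2}$$

where $K_\alpha>0$.

Results b) and c) rest on duality and Pfaffian formulae, which are not available for the GPCPD. A scaling limit alone would not transfer them, because persistence is a rare event that involves all time scales.

## 3. The model

Each site of $\mathbb Z$, or of a ring of $N$ sites, is empty ($\emptyset$) or occupied ($A$). In continuous time the rules of [4,5] are:

- $AA\to\emptyset\emptyset$ at rate $(1-d)p$;
- $AA\emptyset\to AAA$ and $\emptyset AA\to AAA$, each at rate $(1-d)(1-p)/2$;
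- a particle hops to each empty neighbour at rate $d$. If it lands next to another particle, both are removed with probability $1-r$.

Throughout, $0<p<1$, $0<d<1$ and $0\le r\le1$. Sites are initially occupied independently with probability $\rho\in(0,1)$. Positive constants $c,C$ may change from line to line.

A *pair* is two adjacent occupied sites. A *reaction* is a move that changes the number of particles.

Each possible move has its own Poisson clock and involves at most three consecutive sites. Processes driven by the same clocks are called *coupled*. Their discrepancies spread at bounded speed, up to exponentially small probabilities. We call this the *linear bound*.

A site is *touched* when a particle is born on it or lands on it. It is persistent if it has always been occupied, or if it was initially empty and is still untouched. The first alternative has probability at most $Ce^{-ct}$. We write $P(t)$ for the persistence on $\mathbb Z$ and $P_N(t)$ for that on the ring. Until an empty site is touched, its two sides evolve independently.

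Let $R$ be the total number of reactions that ever occur in a finite system on $\mathbb Z$. Our subcriticality condition is:

**(S)** For every $k$ there is $C_k$ such that $E R^k\le C_k n^k$ for every initial configuration of $n$ particles.

Two or more particles almost surely produce another reaction. Under (S), a finite system therefore ends with at most one particle. We define

$$\alpha=\Pr(\text{the system started from }A\emptyset A\text{ ends in the vacuum}).$$

## 4. Results

**Theorem 1.** *For all $p,d,r,\rho$ as above, there are $C,\gamma>0$ such that $P_N(\infty)\le CN^{-\gamma}$. On $\mathbb Z$, $P(\infty)=0$. Moreover, almost surely each site of $\mathbb Z$ is occupied at infinitely many integer times and empty at infinitely many.*

**Theorem 2.** *Let $r>0$, assume (S), and put $\theta=\theta(\alpha)$. Then*

$$P(t)=t^{-\theta+o(1)},\qquad P_N(t)=[\min(t,N^2)]^{-\theta+o(1)}$$

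*as $t\to\infty$ and $\min(t,N^2)\to\infty$, respectively. In particular, $P_N(\infty)=N^{-2\theta+o(1)}$.*

**Theorem 3.** *Let $r>0$. Condition (S) holds when*

$$p>p_0(d,r)=\min\left\{\frac13,\ \frac{4-3r-4d(1-r)/(1-d)}{3(2-r)}\right\}.$$

*In this region $\alpha$ is continuous in $(p,d,r)$. Whenever (S) holds,*

$$p\mu\le1-\alpha\le\mu,\qquad \mu=\frac{r(1-d)(1-p)}{1+d-2dr}. \tag{3}$$

Thus $0<\alpha<1$ and $3/8<\theta<1$. As $p\to1$,

$$\theta=\frac38+\frac{\mu}{\pi\sqrt2}+O\big((1-p)^2\big).$$

For the PCPD, at any $d$, (1) and (3) give $0.441\le\theta\le0.538$ at $p=1/2$ and $0.396\le\theta\le0.399$ at $p=0.9$. Some choices of $d$ and $r$ give $p_0\le0$, so that every $p$ is covered. An example is $r=1/2$ with $d\ge5/9$.

Parts a) and b) prove Theorems 1 and 3. Parts c)–g) prove Theorem 2.

### a) Absence of saturation

**Lemma 1.** *On every sufficiently large ring, some particle survives forever with probability at least $c$, independently of $N$.*

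*Proof.* The finite chain almost surely reaches a state with at most one particle.

Let $r>0$. The particle number drops by at most two at a time, so a nonempty system passes through a state with one or two particles. Two particles must come within distance two before they react. From there, a hop if needed, a birth and an annihilation occur in succession with probability at least $c$. This leaves one particle.

Let $r=0$. Only births create pairs, and one move destroys at most three pairs. With probability tending to one there are pairs initially, so at some stopping time their number is between one and three. At that time consider two prescriptions:

- annihilate pairs until none remains;
- perform one birth, and then annihilate pairs until none remains.

Each requires boundedly many moves near the existing pairs. Each is carried out in unit time, with no other clock ringing within distance six of those pairs, with probability at least $c$. Moves elsewhere preserve parity and create no pairs.

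Once the pairs are gone, parity is conserved. The two prescriptions end with opposite parities, so one of them leaves a particle forever. ∎

*Proof of Theorem 1.* Call a site a *wall* if it is initially empty and never touched. Let $v_k$ be $1-\rho$ times the probability that the process started with random occupation on $\{1,\dots,k-1\}$ only never touches $0$ or $k$. Then $P_N(\infty)=v_N$. On the ring, sites $0$ and $k$ are both walls with probability $v_kv_{N-k}$.

Let $V$ be the number of walls on the ring. A lone surviving particle visits every site, so Lemma 1 gives $\Pr(V\ge1)\le1-c$. By Cauchy–Schwarz, $(EV)^2\le(1-c)EV^2$, which reads

$$v_N^2\le(1-c)\left[\frac{v_N}{N}+\frac1N\sum_{k=1}^{N-1}v_kv_{N-k}\right]. \tag{4}$$

Choose $\gamma\in(0,1/2)$ so small that $(1-c)\int_0^1[x(1-x)]^{-\gamma}dx<1$. Suppose that $v_k\le Bk^{-\gamma}$ for all $k<N$, with $B\ge1$. Then (4) gives $v_N\le BN^{-\gamma}$ for $N\ge N_1$, where $N_1$ does not depend on $B$. Taking $B=N_1^\gamma$ proves the first claim by induction.

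On $\mathbb Z$, sites $0$ and $k$ are both walls with probability at most $v_k$. The second moment of the fraction of walls among $m$ consecutive sites therefore gives

$$P(\infty)^2\le\frac1m+\frac2m\sum_{k<m}v_k\longrightarrow0 .$$

For the last claim, suppose that with positive probability the origin is empty and untouched after some time $t_0$. On each side there is almost surely a site involved in no clock ring before $t_0$. We can fix two such sites, and the state $\xi$ at time $t_0$ of the box they bound, while keeping positive probability.

Up to $t_0$ the outside of the box is unaffected by the inside. Replace the initial state in the box by $\xi$, and delete all rings involving the box before $t_0$. The resulting event has positive probability. The state at $t_0$ is unchanged, and the origin is now a wall. This contradicts $P(\infty)=0$.

So a particle is within distance one of the origin at arbitrarily late times. From such a state, boundedly many moves make the origin occupied at one of the next two integer times, with probability at least $c$. From any state it can be emptied in the same way. The conditional Borel–Cantelli lemma finishes the proof. ∎

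### b) The subcritical region and the value of $\alpha$

*Proof of Theorem 3.* Let $n$ be the number of particles, $\Pi$ the number of pairs, and $G$ the number of patterns $A\emptyset A$. Put $\Psi=n+\lambda\Pi$ with $\lambda\ge0$. Consider a maximal block of $k\ge2$ particles.

- Annihilations have total rate $(k-1)(1-d)p$ and lower $\Psi$ by at least $2+\lambda$.
- Births have total rate $(1-d)(1-p)$ and raise $\Psi$ by at most $1+2\lambda$.
- End particles hop away at total rate $2d$, each time breaking a pair.

In addition, landings next to a particle occur at total rate $2dG$. Each contributes at most $r\lambda-2(1-r)$ on average.

If $p>1/3$, take $\lambda=0$. Otherwise take $\lambda$ slightly below $2(1-r)/r$. In both cases $p>p_0$ gives

$$(1-d)\,[1-3p+\lambda(2-3p)]<2d\lambda .$$

Hence the drift of $\Psi$ is at most $-c(\Pi+G\,1_{r<1})$. The total rate of moves that are reactions or change $\Psi$ is at most $C(\Pi+G\,1_{r<1})$. Along these moves, $\Psi$ has bounded increments with conditional mean at most $-c$. Since $\Psi\ge0$, Azuma's inequality gives $\Pr(R>j)\le e^{-cj}$ for $j\ge Cn$. This proves (S).

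Both $\alpha$ and $1-\alpha$ are sums of probabilities of finite sequences of moves. Both are therefore lower semicontinuous, so $\alpha$ is continuous.

Let $\alpha_1$ and $\alpha_2$ be the probabilities of ending in the vacuum from $AA$ and from $AAA$. Two separated particles return to distance two almost surely. Conditioning on the first move gives

$$1-\alpha=r(1-\alpha_1),\qquad (1+d)(1-\alpha_1)=(1-d)(1-p)(1-\alpha_2)+2d(1-\alpha).$$

Thus $1-\alpha=\mu(1-\alpha_2)$. In every state the birth rate is at most $(1-p)/p$ times the annihilation rate. So the first reaction of three particles is an annihilation with probability at least $p$, and $1-\alpha_2\ge p$. This proves (3). ∎

### c) Dilution and locality

From now on assume (S) and $r>0$, and let $t$ be a large parameter.

An error is *negligible* if it is $O(t^{-m})$ for every $m$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $X\prec Y$ if $X\le t^\epsilon Y$ w.o.p. for every $\epsilon>0$. These bounds are uniform over the initial configurations allowed in each statement. They can thus be applied at stopping times, and at polynomially many places at once.

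**Lemma 2.** *Consider systems on $\mathbb Z$ that start with at most $n\ge1$ particles. Let $n_s$ be the particle number at time $s$.*

*(i) We have $\sup_s n_s\prec n$. For $k,D\ge1$, the total time during which there are $k$ disjoint couples of particles, each within distance $D$, is $\prec D^2(1+n/k)$.*

*(ii) For two coupled systems, the rightmost site where they differ advances by $\prec\sqrt s+n$ during $[0,s]$. The same holds on the left. In particular, a single system spreads by $\prec\sqrt s+n$.*

*(iii) If the particles start in an interval of length $\ell$ and $1\le s\le\ell^2$, then $n_s\prec\ell/\sqrt s$.*

*Proof.* (i) Markov's inequality and (S) give $R\prec n$, and $n_s\le n+R$.

Cover the times in question by rounds of length $D^2+1$. Each round starts at the first such time after the previous round. For this estimate, generate hops by exchanging the contents of neighbouring sites at rate $d$. A particle then follows its exchange path until it is removed.

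For a given couple, with probability at least $c$ the two paths become adjacent and the annihilation clock between them rings, all within the round. In that case one of the two particles is gone by the end of the round. The mean number of such couples is at least $ck$, so with probability at least $c/2$ there are at least $ck/2$ of them. The round then contains at least $ck/4$ reactions. Hence the number of rounds is $\prec1+R/k$.

(ii) Say that there is *contact* if either system has two particles within distance two. By (i), the total contact time is $\prec n$. During contact, boundedly many clocks can advance the rightmost discrepancy, each by at most two sites. Their total contribution is $\prec n$.

Without contact, the only moves are free hops. The rightmost discrepancy is then a particle present in one system only. It steps right by one at rate $d$, and retreats by at least one at rate $d$. No other clock advances it. This contribution is bounded by a time-changed simple random walk, and is $\prec1+\sqrt s$. For the last assertion, take one of the systems empty.

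(iii) Fix $\epsilon>0$. By (ii), w.o.p. the system stays in an interval of length $\ell'=t^\epsilon\ell$ up to time $s$. Suppose that at a stopping time it has at most $3kt^\epsilon$ particles, and put $D=\ell'/k$. By (i), after a further time $\prec D^2t^\epsilon$ there are fewer than $k$ disjoint couples within distance $D$. Removing a maximal family of such couples leaves particles more than $D$ apart. So at that moment there are at most $3k$ particles.

Start from $k$ of order $\ell$, and reduce it by factors of at most $t^\epsilon$ until $k=t^{2\epsilon}\ell/\sqrt s$. There are $O(1/\epsilon)$ steps, each of duration $\prec st^{-\epsilon}$, so w.o.p. they finish before time $s$. Applying (i) from that moment gives $n_s\prec t^{2\epsilon}\ell/\sqrt s$. Since $\epsilon$ is arbitrary, (iii) follows. ∎

**Lemma 3.** *Let $0<\epsilon<1$, $1\le s\le t^2$ and $\Lambda=t^\epsilon\sqrt s$. If two coupled processes on $\mathbb Z$ initially agree within distance $\Lambda$ of $x$, then w.o.p. site $x$ has the same history in both up to time $s$.*

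*This history coincides w.o.p. with a function of the initial data and clocks within distance $\Lambda$ of $x$. The same function gives the history w.o.p. on a ring with $N\ge10\Lambda$.*

*Proof.* Take $x=0$ and $s_1=t^{\epsilon/4}$. For $s\le s_1$ the linear bound suffices, so let $s>s_1$.

By the linear bound, the state at time $s_1$ of an interval of length $t^{\epsilon/2}$ is w.o.p. unaffected by initial particles outside the concentric interval three times as long. By Lemma 2(iii), both processes then have density at most $t^{-\epsilon/10}$ in every interval of length at least $t^{\epsilon/2}$ inside $[-t^4,t^4]$. They also still agree on $[-\Lambda/2,\Lambda/2]$.

Restart one of the processes at time $s_1$, with its configuration truncated to $[-Y,Y]$, where $Y=2^j\Lambda/2$ and $j\ge0$. Compare successive truncations, enlarging one side at a time. By Lemma 2(ii), the discrepancies travel a distance $\prec\sqrt s+Yt^{-\epsilon/10}$. So w.o.p. they do not reach the origin. Once $Y\ge t^3$, the linear bound identifies the history with that of the full process. The first truncation is the same for both processes, which proves the first claim.

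Now apply the first claim with $\epsilon/3$ to truncate the initial state. By Lemma 2(ii), the truncated system w.o.p. stays within distance $\Lambda/2$. This gives the local function.

On a ring with $N\le t^4$, evaluate the local function around every site. The resulting histories obey the update rule at every site w.o.p., since they do so on $\mathbb Z$ and each check involves only an arc. They therefore form the ring process. For larger rings use the linear bound. ∎

Fix $0<\kappa\le1/200$ and $0<\epsilon\le\kappa/100$, and set

$$T=t^{1+\kappa},\qquad W=t^{1/2+\kappa},\qquad a=t^{1/2-\epsilon},\qquad b=t^{1/2+\epsilon}.$$

A configuration is *good* if:

1. the interval $[1,W]$ contains at most $t^{2\kappa}$ particles;
2. these particles are more than $t^{2/5}$ apart;
3. every subinterval of $[1,W]$ of length $b/2$ contains a particle.

**Lemma 4.** *Start with random occupation on $(L,\infty)$ only, where $0\le L\le t^{1/2+\epsilon/2}$. Then w.o.p. the configuration is good at some time in $[t,t+t^{9/10}]$.*

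*Proof.* By Lemmas 3 and 2(iii), the interval $[-W,2W]$ contains $\prec t^\kappa$ particles at time $t$. Run these particles alone from then on. By Lemma 2(i), their number remains $\prec t^\kappa$, and two of them are within $t^{2/5}$ for a total time $\prec t^{4/5+\kappa}$. By Lemma 3 they agree with the full process on $[1,W]$. So conditions 1 and 2 hold at some time in the stated range.

We show that condition 3 holds w.o.p. throughout $[t,2t]$. Let $\ell=\lceil t^{1/2+\epsilon/2}\rceil$ and $t\le s\le3t$. On a ring of $3\ell$ sites, Lemma 1 and translation invariance show that a given arc of $\ell$ sites is nonempty at time $s$ with probability at least $c$. By Lemma 3, the same is true on $\mathbb Z$ for an interval of $\ell$ sites to the right of $L+\ell$.

A subinterval of $[1,W]$ of length $b/2$ contains at least $ct^{\epsilon/2}$ such intervals, at mutual distances at least $\ell$. By Lemma 3 they are independent up to negligible errors. Thus condition 3 holds w.o.p. at all integer times in $[t,3t]$. An empty interval stays empty until the next integer time with probability at least $c$. The strong Markov property therefore extends the conclusion to all times in $[t,2t]$. ∎

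### d) Reduction to Brownian motions

All Brownian motions below have variance $2d$ per unit time.

**Lemma 5.** *Start the GPCPD with $n\le t^{1/100}$ particles, more than $t^{2/5}$ apart, and let $T/2\le T'\le T$. It can be constructed together with a CABM of parameter $\alpha$, started from the same points, so that the following holds with probability at least $1-t^{-1/20}$.*

*The sets of points visited by the two systems up to time $T'$ are within Hausdorff distance $t^{1/4}$. At time $T'$ their particles can be matched one to one, with displacements at most $t^{1/4}$.*

*Proof.* Attach an independent random walk $S_i$ and a Brownian motion $B_i$ to each initial particle. By the Komlós–Major–Tusnády theorem [11], they can be chosen with $\sup_{s\le2T}|S_i-B_i|\prec1$. For $i<j$, let $\tau_{ij}$ be the first time that $|S_i-S_j|=2$, and let $\tau'_{ij}$ be the first time that $B_i=B_j$. Let $\zeta_{ij}$ be independent copies of the GPCPD started from $A\emptyset A$.

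*Construction.* Particle $i$ follows $S_i$. If labels $i$ and $j$ are both present at $\tau_{ij}$, an *episode* starts, in which the two particles are replaced by a translate of $\zeta_{ij}$.

If $\zeta_{ij}$ ends in the vacuum, both labels are discarded. Otherwise $j$ is discarded. The last particle of $\zeta_{ij}$ then walks until it meets $S_i$. At that moment the episode ends, and the particle follows $S_i$ again.

This process has the GPCPD rates as long as free particles and running episodes stay at distance at least three from each other, apart from the encounters that start episodes. If that fails, we continue the GPCPD independently.

In the Brownian system, suppose that both labels are present at $\tau'_{ij}$. We discard both if $\zeta_{ij}$ ends in the vacuum, and only $j$ otherwise. This is a CABM of parameter $\alpha$.

*Estimates.* Put $u=t^{2/5}$. W.o.p., up to time $2T$, we have $|S_i-B_i|\le t^\epsilon$, and every path moves by at most $t^\epsilon(1+\sqrt s)$ in any time interval of length $s$. In particular $\tau_{ij}\ge t^{4/5-3\epsilon}$. We require three further events, for all pairs with $\min(\tau_{ij},\tau'_{ij})\le T+u$.

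(E1) *$|\tau_{ij}-\tau'_{ij}|\le u$.*

Both times lie between the hitting times of $2t^\epsilon+2$ and of $-2t^\epsilon$ by $B_j-B_i$. The failure probability is at most $Ct^\epsilon u^{-1/2}$ per pair.

(E2) *The episode, if started, lasts at most $u$ and stays within $t^\epsilon\sqrt u$ of its starting point.*

The spatial bound follows from Lemma 2(ii). While $\zeta_{ij}$ has at least two particles and no contact, its span performs a simple random walk. The contact periods have total length $\prec1$ and increase the span by $\prec1$. To keep two particles until time $\sqrt u$, that walk must therefore stay above $-t^\epsilon$ for a time $\sqrt u/2$. This has probability at most $Ct^\epsilon u^{-1/4}$.

At time $\sqrt u$, a last particle is at distance $\prec u^{1/4}$ from $S_i$. It fails to meet $S_i$ in the remaining time with probability at most $Ct^\epsilon u^{-1/4}$.

(E3) *At time $\tau_{ij}$ every other pair of walks is more than $t^{2\epsilon}\sqrt u$ apart, and $|\tau_{ij}-T'|>u$.*

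Any other pair contains a walk independent of $\tau_{ij}$ and of its partner. By the local limit bound, the first condition fails with probability at most $Ct^{-1/5+4\epsilon}$ per choice of two pairs. Failure of the second forces $|S_i-S_j|\le Ct^\epsilon\sqrt u$ at time $T'$, which is less likely still.

The total failure probability is at most $Cn^2t^{-1/10+\epsilon}+Cn^4t^{-1/5+4\epsilon}\le t^{-1/20}$.

On the remaining event, the intervals $[\tau_{ij}-u,\tau_{ij}+u]$ are disjoint and avoid $T'$, and no episode comes near another particle. The two systems thus discard the same labels in the same order. Their positions agree within $t^\epsilon$ outside these intervals. Inside each interval, all affected particles remain within $Ct^\epsilon\sqrt u\le t^{1/4}$ of one point. ∎

### e) Persistence for Brownian motions

We need a version of (2) for the sparse initial conditions supplied by Lemma 4. We use the thinning representation of CABM [9,12].

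Run coalescing Brownian motions from a finite set $X\subset(0,\infty)$, with absorption at $0$. A *cluster* consists of the paths that have merged, and its *mass* is their number. Let $J_s(X)$ count the clusters absorbed by time $s$. It is increasing in $X$.

Mark all paths alive initially. When two alive clusters merge, the result is dead with probability $\alpha$. A dead cluster takes the mark of the cluster it merges with. The alive clusters then form a CABM.

Given the paths, the mean of $(-\alpha)^{1_{\rm alive}}$ is multiplicative under mergers. Distinct clusters of masses $m$ are therefore dead independently, with probabilities

$$w(m)=\frac{\alpha+(-\alpha)^m}{1+\alpha},\qquad |q\,w(m)-1|=\alpha^{m-1}, \tag{5}$$

where $q=1+1/\alpha$. The CABM avoids $0$ exactly when all absorbed clusters are dead.

As the initial condition fills $[1,\infty)$, the absorbed masses diverge. Thus (2) says that

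$$F(s):=\inf_{Y\subset[1,\infty)\ \text{finite}}E\,q^{-J_s(Y)}\sim K_\alpha s^{-\theta/2}. \tag{6}$$

The infimum is approached along finer and longer grids.

We also use two standard bounds. Coalescing Brownian motions have density at most $C/\sqrt s$ at time $s$, from any initial condition [12]. Three Brownian motions with initial gaps $y,y'$ avoid each other up to time $s$ with probability at most $Cyy'(y+y')s^{-3/2}$, by the Karlin–McGregor formula [13].

Call $X$ *$\beta$-dense* if it meets every subinterval of $(0,W/4]$ of length $\beta$.

**Lemma 6.** *Let $X\subset(0,\infty)$ have at most $t$ points.*

*(i) Suppose that $X$ is $\beta$-dense, with $\beta\ge\sqrt t$, and that $T/4\le T'\le T$. Then both $E\,q^{-J_{T'}(X)}$ and the probability that the CABM avoids $0$ up to $T'$ are at most $Ct^{2\epsilon}(T/\beta^2)^{-\theta/2}$.*

*(ii) Suppose that $X$ is $b$-dense, $\min X\ge a/2$, and $T/2\le T'\le T$. Then, with probability at least $ct^{-13\epsilon-\kappa\theta/2}$, the CABM avoids $0$ up to $T'$ and has no particle in $(0,3T^{1/2-\epsilon}]$ at time $T'$.*

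*Proof of (i).* Put $y_0=\beta t^{2\epsilon}$. The claim is trivial unless $y_0\le\sqrt T$. Choose a grid $Y\subset[y_0,\infty)$ of mesh $\omega\le1$, extending beyond $W$, such that

$$E\,q^{-J_{T'}(Y)}\le2F(T'/y_0^2).$$

Run the paths from $X\cup Y$ together. Call a grid cell *cut* if the path from its left end is absorbed before merging with the path from its right end.

For paths at $0<x<y$, the probability of this outcome is the harmonic function

$$H(x,y)=\frac4\pi\arctan\frac{y-x}{y+x},\qquad \partial_xH<0<\partial_yH.$$

Each cell thus gives a bounded martingale, stopped when its paths merge or the left one is absorbed. Two unstopped martingales have nonzero covariation only while the right path of the left cell coincides with the left path of the right cell. By the signs of the derivatives, this covariation is negative. Any product of these martingales is therefore a supermartingale.

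It follows that distinct cells with left ends $y_1,\dots,y_j$ are all cut with probability at most $\prod_i(\omega/y_i)$. This is a variant of the classical negative correlation of coalescing paths [14].

Let $U$ count pairs of successive cut cells within distance $\beta t^\epsilon$. If $U\ge2k$, then $k$ of these pairs involve distinct cells. Hence

$$\Pr(U\ge2k)\le\Bigg(\sum_{y\in Y}\ \sum_{\substack{y'\in Y\\ y<y'\le y+\beta t^\epsilon}}\frac{\omega^2}{yy'}\Bigg)^k\le(Ct^{-\epsilon})^k .$$

Take $k=\lceil3/\epsilon\rceil$, so that this is $O(t^{-3})$.

W.o.p. no path from beyond $W/8$ is absorbed by $T'$. Every absorbed cluster of $Y$, except the first, lies between two successive cut cells. If these cells are more than $\beta t^\epsilon$ apart, the cluster encloses at least $t^\epsilon/2$ points of $X$. So at least $J_{T'}(Y)-U-1$ absorbed clusters of $X$ have mass at least $t^\epsilon/2$.

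By (5), both $q^{-J_{T'}(X)}$ and the product of the weights $w$ are then at most $2q^{1+U-J_{T'}(Y)}$. Their means are at most $CF(T'/y_0^2)+O(t^{-3})$. Now apply (6). ∎

*Proof of (ii).* Put $x_*=t^{1/2+12\epsilon}$ and $s_*=x_*^2$. Let $\mathcal H$ be the event that, at time $s_*$, the leftmost path is unabsorbed, lies beyond $2x_*$, and has merged with all paths from $(0,x_*]$.

The first two requirements have probability at least $ca/x_*$. The last point of $X$ in $(0,x_*]$ follows an independent Brownian motion until it meets the leftmost path. That motion ends below $2x_*$ with probability at least $1/2$, which forces the merger. Thus $\Pr(\mathcal H)\ge ct^{-13\epsilon}$.

Define

$$Z=q^{-J_{T'}}\,1\{\text{no unabsorbed path lies in }(0,3T^{1/2-\epsilon}]\text{ at time }T'\}.$$

Adding paths can only decrease $Z$. On $\mathcal H$ we may therefore fill $[x_*,\infty)$ with paths at time $s_*$. Put $s=T'-s_*$. The density bound, applied over the last $s/2$ units of time, gives

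$$E[Z\mid\mathcal H]\ge F(s/s_*)-CT^{-\epsilon}F\big(s/(2s_*)\big).$$

By (6),

$$E[Z;\mathcal H]\ge ct^{-13\epsilon}(T/s_*)^{-\theta/2}. \tag{7}$$

Call a cluster *light* if its mass is at most $M=\lceil t^\epsilon\rceil$. If no light cluster is absorbed, (5) shows that all absorbed clusters are dead with conditional probability at least $\frac12q^{-J_{T'}}$. It remains to show that light clusters contribute little to (7).

Write $X=\{x_1<x_2<\cdots\}$. On $\mathcal H$ the first cluster is not light. So an absorbed light cluster contains some $x_i\in(x,2x]$, where $x=2^jx_*$ with $j\ge0$. W.o.p. we have $x\le t^{\epsilon/2}\sqrt T$.

Put $s_x=x^2t^{-2\epsilon}$. W.o.p. no path moves by more than $x/2$ before time $s_x$. Since the cluster is light, the paths from $x_{i-M}$, $x_i$ and $x_{i+M}$ are then unabsorbed and distinct at time $s_x$. Let $\mathcal L_x$ be the event that this occurs for some $x_i\in(x,2x]$. The three-path bound gives

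$$\Pr(\mathcal L_x)\le C(Mb)^2s_x^{-3/2}\sum_{x_i\in(x,2x]}(x_{i+M}-x_i)\le CM^3b^2x\,s_x^{-3/2}\le Ct^{1+8\epsilon}x^{-2}.$$

At time $s_x$ the unabsorbed paths are $3x$-dense w.o.p. Applying (i) from that time gives, up to a negligible error,

$$E[q^{-J_{T'}};\mathcal L_x]\le Ct^{1+10\epsilon}x^{-2}(T/x^2)^{-\theta/2}.$$

The sum over $x=2^jx_*$ is at most $Ct^{-14\epsilon}(T/s_*)^{-\theta/2}$. This is small compared with (7). Since $s_*\ge t$, the claim follows. ∎

### f) Decay on the infinite lattice

Let the configuration be good and supported on $[1,\infty)$, and let $T/2\le T'\le T$. By Lemma 3, deleting the particles beyond $W$ has a negligible effect on $[0,W/2]$ up to time $T'$. Apply Lemma 5 to the remaining particles. Then apply Lemma 6 to their positions, shifted by $+t^{1/4}$ for the upper bound and by $-t^{1/4}$ for the lower bound.

The coupling error $t^{-1/20}$ is much smaller than the probabilities involved. We obtain two estimates for large $t$.

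- The origin stays untouched for time $T'$ with probability at most $t^{4\epsilon-\kappa\theta/2}$.
- If $[1,a]$ is initially empty, then with probability at least $t^{-14\epsilon-\kappa\theta/2}$ the origin stays untouched for time $T'$ and $[1,2T^{1/2-\epsilon}]$ is empty at time $T'$.

Now start with random occupation on $(L,\infty)$ only. For $L=0$, let $h(t)$ be the probability that the origin is untouched up to $t$. For general $L$, let $g_L(t)$ be the probability that it is untouched up to $t$ and $[1,2t^{1/2-\epsilon}]$ is empty at time $t$.

Apply the two estimates at the first time after $t$ at which the configuration is good. By Lemma 4, this time is at most $t+t^{9/10}$ w.o.p. By Lemma 3, if there is no particle in $(-\infty,2a]$ at time $t$, then w.o.p. none enters $(-\infty,a]$ during this wait. Hence

$$h(T)\le t^{4\epsilon-\kappa\theta/2}h(t)+O(t^{-3}),\qquad g_L(T)\ge t^{-14\epsilon-\kappa\theta/2}g_L(t)-O(t^{-3}),$$

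uniformly in $L\le t^{1/2+\epsilon/2}$.

Choose $t_0$ large and $L=\lfloor t_0^{1/2+\epsilon/2}\rfloor$. Lemma 3 gives $g_L(t_0)\ge1/2$. Put $t_{j+1}=t_j^{1+\kappa}$, so that $t_{j+1}/t_j=t_j^\kappa$. Induction gives

$$h(t_j)\le Ct_j^{-\theta/2+5\epsilon/\kappa},\qquad g_L(t_j)\ge\tfrac12\,(t_j/t_0)^{-\theta/2-15\epsilon/\kappa}. \tag{8}$$

The function $h$ is decreasing, and $h\ge(1-\rho)^Lg_L$. Letting $\epsilon\to0$ and then $\kappa\to0$ yields $h(t)=t^{-\theta/2+o(1)}$. The two sides of an untouched site are independent, so

$$P(t)=(1-\rho)h(t)^2+O(e^{-ct})=t^{-\theta+o(1)} .$$

### g) Finite-size scaling

For $t\le N^{2-\kappa}$, Lemma 3 shows that $P_N(t)-P(t)$ is negligible. For larger $t$,

$$P_N(\infty)\le P_N(t)\le P_N(N^{2-\kappa}).$$

Since $\kappa$ is arbitrary, it remains to prove $P_N(\infty)\ge N^{-2\theta-o(1)}$.

Define $t$ by $T=t^{1+\kappa}=N^2$. We can choose $t_0$ in a fixed bounded range so that $t$ is one of the times $t_j$ in (8). Cut the ring at an initially empty origin. By Lemma 3, the two ends evolve up to time $t$ as independent half-line systems, up to negligible errors. So, with probability at least $ct^{-\theta-30\epsilon/\kappa}$, the origin is untouched at time $t$ and all particles lie in $[2a,N-2a]$.

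By Lemmas 3 and 2(iii), the ring then holds $\prec t^{\kappa/2}$ particles. Until it touches the origin, this system evolves as on $\mathbb Z$. By Lemma 2, w.o.p. within a further time $t^{9/10}$ it reaches a state satisfying the hypotheses of Lemma 5, without leaving $[a,N-a]$. This state has $n\ge2$ particles w.o.p., because the proof of condition 3 in Lemma 4 also applies on the ring.

Apply Lemma 5 with $T'=N^2$. A Brownian motion started in $[a,N-a]$ stays in $(a/2,N-a/2)$ for time $N^2$, and ends in a prescribed half of it, with probability at least $ca/N$. Require the motions from the two extreme particles to end in opposite halves, in reversed order. With probability at least $c(a/N)^2$, all coalescing paths therefore merge before leaving this interval.

The single resulting cluster is dead with probability $w(n)\ge\alpha(1-\alpha)$. Since $(a/N)^2=t^{-\kappa-2\epsilon}$ is much larger than $t^{-1/20}$, the GPCPD dies out without touching the origin with probability at least $ct^{-\kappa-2\epsilon}$. Thus

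$$P_N(\infty)\ge c\,t^{-\theta-30\epsilon/\kappa-\kappa-2\epsilon}.$$

Letting $\epsilon\to0$ and then $\kappa\to0$ completes the proof of Theorem 2. ∎

## 5. Discussion

We have established three facts about the GPCPD.

a) Asymptotic persistence is zero on both sides of the transition, so it is not an order parameter. This includes all parameter values simulated in [5], and it remains true if sites are inspected only at integer times.

b) In the subcritical regime with $r>0$, persistence decays with the exponent (1). The branching dynamics enters this exponent only through $\alpha$, so $\theta$ varies continuously and does not depend on the initial density.

c) In the same regime, finite-size scaling holds at the level of exponents, with $z=2$ and $P_N(\infty)=N^{-2\theta+o(1)}$.

The plateau reported in [5] for $p>p_c$ must therefore end on the infinite lattice. Its natural interpretation is the period after most pairs have disappeared and before the remaining solitary particles have swept the lattice. An off-critical collapse may still describe that period, and our theorems neither confirm nor exclude the values of $z$ and $\nu_\parallel$ estimated there at criticality. They do not decide the universality class of the PCPD.

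We expect (S) to hold for all $p>p_c$, but have proved it only for $p>p_0(d,r)$. At $d=0.1$ this leaves open the range between $p_c$ and $1/3$. Theorem 2 also excludes $r=0$, where $\alpha=1$ and the weights (5) depend on the parity of the mass however large it is. We expect $\theta=3/8$ in that case.
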